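\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Mixed equilibria under Maynard Smith's dynamics]
{Mixed equilibria under Maynard Smith's dynamics: a sharp stability threshold}
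\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maynard Smith's version of the two-population replicator dynamics stabilizes the mixed equilibrium of cyclic $2\times2$ games and of generic constant-sum games.
We answer the question whether it stabilizes every Nash--Pareto pair, that is, every interior equilibrium of a game that is strategically equivalent to a zero-sum game.
With three or more strategies it does not: when the strategic part of the payoffs is weak, almost every such equilibrium is unstable.
Conversely, stable interior equilibria occur on an open set of games.
Both facts follow from an explicit threshold that decides the stability of every equilibrium of almost every bimatrix game.
\end{abstract}

\maketitle

\section{Introduction}

Mixed equilibria of asymmetric contests are hard to justify on evolutionary grounds.
They are never evolutionarily stable \citep{Sel80}, and the standard replicator dynamics never makes them asymptotically stable, because it preserves a volume \citep{EshAki83}.
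\citet{May82} considered a different equation, in which fitness is measured relative to the population mean.
For a bimatrix game $(A,B)$ with positive payoffs it reads
\begin{equation}\label{eq:MS}
\dot x_i=x_i\Bigl(\frac{(Ay)_i}{x^{\top}Ay}-1\Bigr),\qquad
\dot y_j=y_j\Bigl(\frac{(B^{\top}x)_j}{x^{\top}By}-1\Bigr).
\end{equation}
These \emph{adjusted} dynamics contract volume, and they turn the neutral cycles of $2\times2$ games into spirals that converge to the equilibrium.

The static notion designed for this situation is the \emph{Nash--Pareto pair} of \citet{HofSig88,HofSig98}.
An interior equilibrium is a Nash--Pareto pair exactly when the game is \emph{rescaled zero-sum}.
This means that it becomes zero-sum once each player's payoff is multiplied by a positive constant and shifted by a function of the opponent's strategy.
All cyclic $2\times2$ games are of this kind, and so are all constant-sum games.
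In both classes an interior equilibrium is stable under \eqref{eq:MS}.
It is therefore natural to expect Nash--Pareto pairs to play the role for \eqref{eq:MS} that evolutionarily stable strategies play in one population.

Consider the constant-sum game
\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$11,\ 5$ & $6,\ 10$ & $9,\ 7$\\ \hline
$6,\ 10$ & $10,\ 6$ & $6,\ 10$\\ \hline
$9,\ 7$ & $6,\ 10$ & $11,\ 5$\\ \hline
\multicolumn{3}{c}{$g_0$}
\end{tabular}
\medskip
\end{center}
In its unique equilibrium both players use $(1/4,1/2,1/4)$, and this equilibrium is asymptotically stable.
Now add $4,-4,4$ to the row player's payoffs in the three columns, and add $-4,4,-4$ to the column player's payoffs in the three rows.
This gives the game $g_+$. Subtracting the same amounts gives $g_-$.
\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$15,\ 1$ & $2,\ 6$ & $13,\ 3$\\ \hline
$10,\ 14$ & $6,\ 10$ & $10,\ 14$\\ \hline
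$13,\ 3$ & $2,\ 6$ & $15,\ 1$\\ \hline
\multicolumn{3}{c}{$g_+$}
\end{tabular}
\qquad\qquad
\begin{tabular}{|c|c|c|}
\hline
$7,\ 9$ & $10,\ 14$ & $5,\ 11$\\ \hline
$2,\ 6$ & $14,\ 2$ & $2,\ 6$\\ \hline
$5,\ 11$ & $10,\ 14$ & $7,\ 9$\\ \hline
\multicolumn{3}{c}{$g_-$}
\end{tabular}
\medskip
\end{center}
The three games have the same best replies, the same Nash--Pareto pair and the same standard replicator dynamics.
The linearizations of \eqref{eq:MS} at the equilibrium also coincide.
We will see that the equilibrium is asymptotically stable in $g_-$ and is not even Lyapunov stable in $g_+$.

Two questions are at stake.
Is every Nash--Pareto pair stable under \eqref{eq:MS}?
If not, which mixed equilibria are?
The problem goes back to the treatment of Nash--Pareto pairs by \citet{HofSig88,HofSig98} and, as far as we know, it has remained open beyond the two classes above.
Linearization cannot answer it, since the spectrum is symmetric about the origin.

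We split each payoff matrix into a \emph{background}, which depends only on the opponent's strategy, and a strategic part of intensity $\varepsilon$.
Up to third order, the adjusted dynamics are the standard dynamics of another game, whose payoffs are divided by the backgrounds, plus a damping proportional to $\varepsilon$.
The division transfers energy between the modes of oscillation, and the damping competes with this transfer.
With two strategies there is a single mode, and the damping always wins.

Our main result (Theorem~\ref{th:threshold}) gives an explicit number $\theta\ge0$ such that the equilibrium is asymptotically stable for $\varepsilon>\theta$ and unstable for $\varepsilon<\theta$.
It classifies all equilibria of almost every game (Corollary~\ref{co:generic}).
With at least three strategies, $\theta>0$ for almost every Nash--Pareto pair (Theorem~\ref{th:failure}), and only constant backgrounds guarantee stability (Theorem~\ref{th:dichotomy}).
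The Nash--Pareto property is not necessary for stability either (Theorem~\ref{th:open}).

\subsection{Related literature}

The stability of \eqref{eq:MS} in $2\times2$ games appears in \citet[Appendix~J]{May82}.
Volume contraction, Nash--Pareto pairs and the entropy argument for zero-sum games can be found in \citet[Chapter~11]{HofSig98}.
Recently, \citet{DubChaPatCha25} pointed to \eqref{eq:MS} as a way to restore the link between mixed evolutionary stability and asymptotic stability.
Our results show how far this link extends.
Closely related equations govern reinforcement learning; see \citet{Beg05}, who treats constant-sum games, and \citet{HopPos05}.

For other dynamics, rescaled zero-sum games do form the right class.
\citet{HofHop05} prove that a mixed equilibrium is stable under all perturbed best-response dynamics if and only if the game is of this type.
For the standard replicator dynamics, \citet{Hof96} studies interior equilibria through their normal form.
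His paper is the closest to ours in method.
\citet{FloEtAl20} extend the absence of asymptotically stable mixed equilibria to regularized learning.

The separation of a game into normalized and nonstrategic components is due to \citet{CanMenOzdPar11}.
We need the weighted version of \citet{AbdPneScaVen22}, with the equilibrium as weight, together with their scalings of a player's payoffs by a function of the opponent's strategy.
The passage from a cubic normal form to stability rests on the criterion of \citet{Mol61}; see also \citet{KhaShn91}.
We include a proof of the version that we use.
The minimal-support arguments in Lemma~\ref{le:theta} are of the kind used for semimonotone matrices \citep{CotPanSto92}.

\subsection{Structure of the paper}
Section~\ref{se:threshold} defines the threshold and states the general results.
Section~\ref{se:NP} treats Nash--Pareto pairs.
The proofs are collected in Appendix~\ref{app:proofs}.

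\section{Backgrounds and the stability threshold}\label{se:threshold}

\subsection{Notation and definitions}

Let $(p,q)$ be an interior equilibrium of $(A,B)$.
Multiplying $A$ or $B$ by a positive constant does not change \eqref{eq:MS}, so we assume that both equilibrium payoffs equal $1$.
Put $a=A^{\top}p-\one$ and $b=Bq-\one$.
The game is then the member $\varepsilon=1$ of a unique family
\begin{equation}\label{eq:family}
A_{ij}=1+a_j+\varepsilon M_{ij},\qquad B_{ij}=1+b_i-\varepsilon N_{ij},\qquad \varepsilon>0,
\end{equation}
with $q^{\top}a=p^{\top}b=0$, $Mq=Nq=0$ and $M^{\top}p=N^{\top}p=0$.
We call $a,b$ the \emph{backgrounds} and $\varepsilon$ the \emph{intensity}.
The games in the family are strategically equivalent.
Since $\one+a$ and $\one+b$ are positive, payoffs are positive for all small $\varepsilon$.
Near $(p,q)$, equation \eqref{eq:MS} makes sense for every $\varepsilon>0$.

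We treat vectors as functions of the strategy and multiply them pointwise.
Let
\[
\ip{\xi}{\xi'}_p=\sum_ip_i\xi_i\xi'_i,\qquad
U=\{\xi:\ip{\xi}{\one}_p=0\},\qquad
\Pi_p\xi=\xi-\ip{\xi}{\one}_p\one,
\]
and define $\ip{\cdot}{\cdot}_q$, $V$ and $\Pi_q$ in the same way from $q$.
Thus $b\in U$ and $a\in V$.
The strategic parts act through the operators $K\colon V\to U$ and $L\colon U\to V$ given by
\[
(K\eta)_i=\sum_jM_{ij}q_j\eta_j,\qquad (L\xi)_j=\sum_iN_{ij}p_i\xi_i .
\]
A nonzero vector in the kernel of $K$ or $L$ produces a segment of equilibria.
So if $(p,q)$ is isolated, both players have the same number $n$ of strategies, and $K$ and $L$ are invertible.
We assume this unless stated otherwise, and we put $m=n-1$.

\begin{definition}\label{de:classes}
The equilibrium $(p,q)$ is
\begin{enumerate}[(a)]
\item \emph{elliptic} if all eigenvalues of $KL$ are real and positive, in which case we write them as $\omega_1^2,\dots,\omega_m^2$ with $\omega_k>0$;
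\item \emph{nonresonant} if it is elliptic and $\sum_k\nu_k\omega_k\ne0$ for every $\nu\in\mathbb Z^m$ with $0<\sum_k|\nu_k|\le4$;
\item a \emph{Nash--Pareto pair} if $N=cM$ for some $c>0$.
\end{enumerate}
\end{definition}

Condition (c) says that the game is rescaled zero-sum.
For interior equilibria it is equivalent to the original definition \citep[Section~11.4]{HofSig98}.
Throughout, \emph{unstable} means not Lyapunov stable.

\subsection{Logarithmic coordinates}

Parametrize interior states by $(u,v)\in U\times V$, with $x_i\propto p_ie^{u_i}$ and $y_j\propto q_je^{v_j}$.
Write $x=p(\one+\xi)$ and $y=q(\one+\eta)$, so that $\xi\in U$ depends only on $u$ and $\eta\in V$ only on $v$.

\begin{proposition}\label{pr:coordinates}
In the time variable $\varepsilon t$, equation \eqref{eq:MS} becomes
\begin{equation}\label{eq:uv}
\dot u=\frac{K\eta}{1+\ip{a}{\eta}_q+\varepsilon\ip{\xi}{K\eta}_p},\qquad
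\dot v=-\frac{L\xi}{1+\ip{b}{\xi}_p-\varepsilon\ip{\eta}{L\xi}_q}.
\end{equation}
An equilibrium that is not elliptic is unstable.
\end{proposition}

The second statement is well known.
From now on we concentrate on elliptic equilibria.

\subsection{The threshold}

Let $(p,q)$ be nonresonant. In particular, the $\omega_k$ are distinct.
Choose bases $(e_k)$ of $U$ and $(f_k)$ of $V$, the \emph{modes}, such that
\begin{equation}\label{eq:modes}
Kf_k=\omega_ke_k,\qquad Le_k=\omega_kf_k,\qquad \|e_k\|_p^2+\|f_k\|_q^2=2 .
\end{equation}
Define coefficients $G^r_{kl}$ and $F^r_{kl}$, symmetric in $k,l$, by
\begin{equation}\label{eq:FG}
\begin{aligned}
\sum_rG^r_{kl}e_r&=\tfrac12\bigl(\Pi_p(e_ke_l)-\ip{b}{e_k}_pe_l-\ip{b}{e_l}_pe_k\bigr),\\
\sum_rF^r_{kl}f_r&=\tfrac12\bigl(\Pi_q(f_kf_l)-\ip{a}{f_k}_qf_l-\ip{a}{f_l}_qf_k\bigr).
\end{aligned}
\end{equation}
The number
\[
\Delta_{klr}=\bigl(\omega_r^2-(\omega_k+\omega_l)^2\bigr)\bigl(\omega_r^2-(\omega_k-\omega_l)^2\bigr)
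\]
is nonzero and is symmetric in its three indices.
Hence
\begin{equation}\label{eq:W}
W^l_{kr}=\frac{4\omega_k\omega_r(\omega_k^2+\omega_r^2-\omega_l^2)}{\omega_l\,\Delta_{klr}}
\bigl(G^k_{lr}F^r_{lk}-F^k_{lr}G^r_{lk}\bigr)
\end{equation}
is well defined and antisymmetric in $k,r$.

\begin{definition}\label{de:threshold}
The \emph{transfer matrix} $\Gamma\in\R^{m\times m}$ has entries
\[
\Gamma_{kl}=\sum_rW^l_{kr}\quad(k\ne l),\qquad \Gamma_{ll}=\frac12\sum_rW^l_{lr}.
\]
The \emph{threshold} $\theta$ is the largest real number that is an eigenvalue, with a strictly positive eigenvector, of some principal submatrix of $\Gamma$.
\end{definition}

The diagonal entries of $\Gamma$ are among these eigenvalues, so $\theta$ exists and $\theta\ge\max_l\Gamma_{ll}$.
Neither $\Gamma$ nor $\theta$ depends on $\varepsilon$.

\begin{theorem}\label{th:threshold}
Let $(p,q)$ be a nonresonant equilibrium of the game \eqref{eq:family}.
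\begin{enumerate}[\upshape(a)]
\item If $\varepsilon>\theta$, then $(p,q)$ is asymptotically stable under \eqref{eq:MS}.
The distance from $(p,q)$ of every other nearby solution is of exact order $t^{-1/2}$.
\item If $\varepsilon<\theta$, then $(p,q)$ is unstable.
\end{enumerate}
\end{theorem}

The antisymmetry of $W$ forces the sign of the threshold.

\begin{proposition}\label{pr:sign}
We always have $\theta\ge0$, and $\theta>0$ whenever $\max_l\Gamma_{ll}\neq0$.
If $n=2$, then $\theta=0$.
If $n=3$ and $\gamma_l=\Gamma_{ll}$, then
\[
\theta=\begin{cases}
\max(\gamma_1,\gamma_2)&\text{if }\max(\gamma_1,\gamma_2)\ge0,\\[2pt]
\frac12\Bigl(\gamma_1+\gamma_2+\sqrt{(\gamma_1-\gamma_2)^2+16\gamma_1\gamma_2}\Bigr)&\text{otherwise}.
\end{cases}
\]
\end{proposition}

For $n=2$ we recover the known local stability.
The cases that Theorem~\ref{th:threshold} leaves aside, resonance and $\varepsilon=\theta$, have measure zero.
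Equilibria on the boundary reduce to their support.

\begin{corollary}\label{co:generic}
In almost every bimatrix game with positive payoffs, of any size, each Nash equilibrium is either asymptotically stable or unstable under \eqref{eq:MS}.
It is asymptotically stable if and only if it is pure or, in the game restricted to its support and written as \eqref{eq:family} with $\varepsilon=1$, it is elliptic with $\theta<1$.
\end{corollary}

\section{Nash--Pareto pairs and stability}\label{se:NP}

\subsection{The transfer matrix of a rescaled zero-sum game}

If $N=cM$, then $L=cK^*$, where $K^*$ is the adjoint of $K$.
Take a singular value decomposition
\[
K\hat f_k=s_k\hat e_k,\qquad K^*\hat e_k=s_k\hat f_k,
\]
with orthonormal bases $(\hat e_k)$ and $(\hat f_k)$.
Then $\omega_k=\sqrt c\,s_k$, so every isolated Nash--Pareto pair is elliptic.

\begin{proposition}\label{pr:zero-sum}
At a nonresonant Nash--Pareto pair, put for $k\ne l$
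\[
\kappa_{kl}=\frac{2}{1+c}\cdot\frac{s_k}{s_k^2-4s_l^2}
\Bigl(\ip{a}{\hat f_k}_q\ip{\hat e_l^{\,2}}{\hat e_k}_p-\ip{b}{\hat e_k}_p\ip{\hat f_l^{\,2}}{\hat f_k}_q\Bigr).
\]
Then $\Gamma_{kl}=-\kappa_{kl}$ for $k\ne l$, and $\Gamma_{ll}=\frac12\sum_{k\ne l}\kappa_{kl}$.
In particular, $\Gamma$ is linear in $(a,b)$.
\end{proposition}

The denominator reflects the mechanism.
Mode $l$ drives mode $k$ at the frequency $2\omega_l$, and the response acts back on mode $l$ through the backgrounds.

\begin{example}\label{ex:intro}
Divide the payoffs of the three games in the Introduction by $8$.
They take the form \eqref{eq:family} with $p=q=(1/4,1/2,1/4)$, $\varepsilon=1/8$ and
\[
M=N=\begin{pmatrix}3&-2&1\\-2&2&-2\\1&-2&3\end{pmatrix}.
\]
We have $\hat e_1=\hat f_1=\sqrt2\,(1,0,-1)$ with $s_1=1/2$, and $\hat e_2=\hat f_2=(1,-1,1)$ with $s_2=2$.
The ratio of the frequencies is $4$, which is nonresonant.
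Moreover, $\hat e_1^{\,2}=\one+\hat e_2$ and $\hat e_2^{\,2}=\one$.
The backgrounds are $a=-b=\delta\hat e_2/2$, where $\delta=0,1,-1$ for $g_0,g_+,g_-$, respectively.
Hence $\kappa_{21}=2\delta/3$, $\kappa_{12}=0$ and
\[
\Gamma=\frac{\delta}{3}\begin{pmatrix}1&0\\-2&0\end{pmatrix}.
\]
For $g_0$ and $g_-$ we get $\theta=0$, so the equilibrium is asymptotically stable.
For $g_+$ we get $\theta=1/3>1/8$, so it is unstable.

In the family of $g_+$, payoffs are positive only for $\varepsilon<1/6$.
So no admissible intensity stabilizes the equilibrium.
Adding a common positive baseline to all payoffs does not help either, since it multiplies $a$, $b$, $\varepsilon$ and therefore $\theta$ by the same factor.
\end{example}

\subsection{The Nash--Pareto property is not sufficient}

In the next two theorems we fix $n\ge3$, interior $p$ and $q$, and $c>0$, and we take $N=cM$.
Backgrounds range over the open set where $\one+a$ and $\one+b$ are positive.

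\begin{theorem}\label{th:failure}
For almost every $M$ and almost every $(a,b)$, the equilibrium is nonresonant and $\theta>0$.
Hence, for all sufficiently small $\varepsilon>0$, the game has positive payoffs and its Nash--Pareto pair is unstable.
\end{theorem}

One may ask whether some restriction on the backgrounds alone rules out this instability.
Only the trivial one does.

\begin{theorem}\label{th:dichotomy}
\begin{enumerate}[\upshape(a)]
\item If $a=b=0$, the Nash--Pareto pair is Lyapunov stable for all $M$ and $\varepsilon$.
It is asymptotically stable if it is nonresonant.
\item If $(a,b)\ne(0,0)$, then for every $\varepsilon>0$ there is an $M$, with $s_k\in[1,3]$ for all $k$, for which the Nash--Pareto pair is unstable.
\end{enumerate}
\end{theorem}

The first statement in (a) is the classical entropy argument.
The second needs some hypothesis: in zero-sum rock--paper--scissors with constant backgrounds, the diagonal $x=y$ is invariant and filled with cycles.
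By (b), an arbitrarily small nonstrategic perturbation destabilizes some constant-sum game at any given intensity.

\begin{remark}\label{re:scaling}
The system \eqref{eq:uv} and the proof of Theorem~\ref{th:threshold} also make sense for $\varepsilon=0$.
In the variables $\tilde x_i\propto(1+b_i)x_i$ and $\tilde y_j\propto(1+a_j)y_j$, that system is the standard replicator dynamics of the game
\[
\Bigl(\frac{M_{ij}}{1+a_j},\ -\frac{N_{ij}}{1+b_i}\Bigr).
\]
For $N=cM$ this is a $(\mu,\gamma)$-harmonic game in the sense of \citet{AbdPneScaVen22}, with $\mu=(cp,q)$ and co-measures $\gamma=(\one+a,\one+b)$.
When the co-measures are constant, a conserved entropy makes the equilibrium stable \citep{LegEtAl24}.
Theorem~\ref{th:failure} reflects the loss of this stability for almost every other choice.
\end{remark}

\subsection{The Nash--Pareto property is not necessary}

\begin{theorem}\label{th:open}
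For every $n\ge3$ there is a nonempty open set of $n\times n$ games with positive payoffs whose interior equilibrium is asymptotically stable under \eqref{eq:MS}.
In almost none of them is this equilibrium a Nash--Pareto pair.
\end{theorem}

For instance, all games near $g_0$ or $g_-$ have an asymptotically stable interior equilibrium, and all games near $g_+$ have an unstable one.

\appendix

\section{Proofs}\label{app:proofs}

\subsection*{Proofs of Section~\ref{se:threshold}}

After deriving \eqref{eq:uv}, we compute its cubic normal form.
We then characterize $\theta$ by inequalities and deduce Theorem~\ref{th:threshold}.

\begin{proof}[Proof of Proposition~\ref{pr:coordinates}]
By \eqref{eq:family},
\[
Ay=(1+\ip{a}{\eta}_q)\one+\varepsilon K\eta,\qquad
x^{\top}Ay=1+\ip{a}{\eta}_q+\varepsilon\ip{\xi}{K\eta}_p .
\]
Since $u=\Pi_p\log(x/p)$, equation \eqref{eq:MS} gives $\dot u=\varepsilon K\eta/(x^{\top}Ay)$.
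The computation for $v$ is the same.
The linearization of \eqref{eq:uv} is $\dot u=Kv$, $\dot v=-Lu$.
Its eigenvalues are $\pm\sqrt{-\mu}$, where $\mu\neq0$ runs over the eigenvalues of $KL$.
One of them has positive real part unless every $\mu$ is real and positive.
\end{proof}

From here on, $u_k$ and $v_k$ denote coordinates in the bases \eqref{eq:modes}, and $\Lambda=\Gamma-\varepsilon\Id$.

\begin{lemma}\label{le:normal}
Near a nonresonant equilibrium there are analytic complex coordinates $w_k=u_k-\mathrm{i}v_k+O(|(u,v)|^2)$ in which \eqref{eq:uv} reads
\begin{equation}\label{eq:normal}
\dot w_k=w_k\Bigl(\tfrac12(\Lambda J)_k+\mathrm{i}\Omega_k(J)\Bigr)+O(|w|^4),
\qquad J_l\coloneqq\tfrac12\omega_l^2|w_l|^2,
\end{equation}
where the functions $\Omega_k$ are real and affine.
\end{lemma}

\begin{proof}
\emph{Expansion.}
We have $\xi=u+\frac12\Pi_p(u^2)+O(|u|^3)$, so
\[
\frac{\xi}{1+\ip{b}{\xi}_p}=u+\tfrac12\Pi_p(u^2)-\ip{b}{u}_pu+O(|u|^3).
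\]
By \eqref{eq:FG}, the $r$-th coordinate of the quadratic part is $G^r(u,u)=\sum_{k,l}G^r_{kl}u_ku_l$.
Define $F^r(v,v)$ in the same way.
Up to terms of order four, \eqref{eq:uv} is
\begin{equation}\label{eq:expansion}
\begin{aligned}
\dot u_k&=\phantom{-}\omega_k\bigl(v_k+F^k(v,v)+\tilde F^k(v)-\varepsilon\ip{u}{Kv}_p\,v_k\bigr),\\
\dot v_k&=-\omega_k\bigl(u_k+G^k(u,u)+\tilde G^k(u)+\varepsilon\ip{v}{Lu}_q\,u_k\bigr),
\end{aligned}
\end{equation}
where $\tilde F^k$ and $\tilde G^k$ are cubic forms.
Denote the homogeneous parts of this vector field by $X_1,X_2,X_3$.

\emph{Normalization.}
By nonresonance, there is a unique real homogeneous quadratic map $P=(P^u,P^v)$ with $P'X_1-X_1P=X_2$, where the prime denotes the Jacobian.
The change of variables $\Id+P$ removes the quadratic terms and turns the cubic part into $Y=X_2'P+X_3$.
A further cubic change of variables removes the nonresonant cubic monomials and leaves the resonant ones unchanged.
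By Definition~\ref{de:classes}(b), the resonant cubic monomials in the equation for $w_k$ are the $w_k|w_l|^2$.
We obtain
\[
\dot w_k=\mathrm{i}\omega_kw_k+w_k\sum_lc_{kl}|w_l|^2+O(|w|^4).
\]
To find $C_{kl}=2\operatorname{Re}c_{kl}$, put $u_l=\sqrt{I_l}\cos\varphi_l$ and $v_l=-\sqrt{I_l}\sin\varphi_l$, and let $\Av$ denote the average over all the angles.
After multiplication by $\bar w_k$, only the monomials $w_k|w_l|^2$ have nonzero average.
Therefore
\begin{equation}\label{eq:average}
I_k\sum_lC_{kl}I_l=2\Av\bigl[u_kY^u_k+v_kY^v_k\bigr].
\end{equation}

\emph{Contribution of $X_3$.}
Under $\varphi\mapsto-\varphi$, the $u_l$ are even and the $v_l$ are odd.
So $u_k\tilde F^k(v)$ and $v_k\tilde G^k(u)$ have average zero.
The average of $u_kv_ku_lv_r$ is $I_k^2/8$ if $l=r=k$, and zero otherwise.
Using \eqref{eq:modes}, the contribution of $X_3$ to \eqref{eq:average} is
\begin{equation}\label{eq:damping}
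-2\varepsilon\omega_k^2\bigl(\|e_k\|_p^2+\|f_k\|_q^2\bigr)\frac{I_k^2}{8}=-\frac{\varepsilon}{2}\omega_k^2I_k^2 .
\end{equation}

\emph{Contribution of $X_2'P$.}
This contribution equals
\begin{equation}\label{eq:quadratic}
4\omega_k\sum_{l,r}\Av\bigl[F^k_{lr}u_kv_lP^v_r-G^k_{lr}v_ku_lP^u_r\bigr].
\end{equation}
Let $D=\sum_l\omega_l\partial_{\varphi_l}$ be differentiation along the linear flow, and abbreviate $F^r=F^r(v,v)$ and $G^r=G^r(u,u)$.
The equation for $P$ says that $DP^u_r=\omega_r(P^v_r+F^r)$ and $DP^v_r=-\omega_r(P^u_r+G^r)$.
Hence
\[
P^u_r=\mathcal R_r\bigl(\omega_rDF^r-\omega_r^2G^r\bigr),\qquad
P^v_r=-\mathcal R_r\bigl(\omega_rDG^r+\omega_r^2F^r\bigr),
\]
where $\mathcal R_r=(D^2+\omega_r^2)^{-1}$ is well defined on quadratic forms by nonresonance.
The functions $u_kv_l$ and $v_ku_l$ are odd, while $F^r$ and $G^r$ are even.
So \eqref{eq:quadratic} equals
\begin{equation}\label{eq:quadratic2}
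-4\omega_k\sum_{l,r}\omega_r\Av\bigl[F^k_{lr}\,u_kv_l\,\mathcal R_rDG^r+G^k_{lr}\,v_ku_l\,\mathcal R_rDF^r\bigr].
\end{equation}
Fix $l$ and $r$, and put $\varphi_\pm=\varphi_k\pm\varphi_l$ and $h=\sqrt{I_kI_l}/2$.
Then
\begin{align*}
u_ku_l&=h(\cos\varphi_++\cos\varphi_-),& u_kv_l&=-h(\sin\varphi_+-\sin\varphi_-),\\
v_kv_l&=h(\cos\varphi_--\cos\varphi_+),& v_ku_l&=-h(\sin\varphi_++\sin\varphi_-).
\end{align*}
Moreover, $\mathcal R_rD\cos\varphi_\pm=-d_\pm\sin\varphi_\pm$, where
\[
d_\pm=\frac{\omega_k\pm\omega_l}{\omega_r^2-(\omega_k\pm\omega_l)^2},\qquad
d_+-d_-=\frac{2\omega_l(\omega_k^2+\omega_r^2-\omega_l^2)}{\Delta_{klr}} .
\]
It follows that
\[
\Av\bigl[u_kv_l\,\mathcal R_rD(u_ku_l)\bigr]=-\Av\bigl[v_ku_l\,\mathcal R_rD(v_kv_l)\bigr]=\frac{I_kI_l}{8}(d_+-d_-).
\]
This includes the case $l=k$, where $d_-=0$.
No other monomial of $G^r$ or $F^r$ contains the harmonics $\sin\varphi_\pm$ after $\mathcal R_rD$ is applied.
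The coefficient of $u_ku_l$ in $G^r$ is $2G^r_{kl}$ if $l\ne k$ and $G^r_{kk}$ if $l=k$, and likewise for $F^r$.
So, by \eqref{eq:W}, the term $(l,r)$ of \eqref{eq:quadratic2} equals $\frac12\omega_l^2W^l_{kr}I_kI_l$ if $l\neq k$, and half of this if $l=k$.

Together with \eqref{eq:damping}, this gives $C_{kl}=\frac12\omega_l^2\Lambda_{kl}$, which is \eqref{eq:normal}.
\end{proof}

\begin{lemma}\label{le:theta}
Let $\Gamma$ be any real square matrix, let $\theta$ be as in Definition~\ref{de:threshold}, and let $\varepsilon\in\R$ and $\Lambda=\Gamma-\varepsilon\Id$.
\begin{enumerate}[\upshape(a)]
\item There is a nonzero $J\ge0$ with $(\Lambda J)_k\ge0$ for all $k\in\supp J$ if and only if $\varepsilon\le\theta$.
\item If $\varepsilon<\theta$, there are a probability vector $\sigma^*$ and $\lambda>0$ such that $(\Lambda\sigma^*)_k=\lambda$ for all $k\in\supp\sigma^*$.
\item The number $\theta$ depends continuously on $\Gamma$.
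\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the pairs $(\varepsilon,J)$ such that $J$ is a probability vector and $J_k((\Gamma J)_k-\varepsilon J_k)\ge0$ for all $k$.
They form a closed set, which is preserved when $\varepsilon$ decreases.
Looking at the largest coordinate of $J$ shows that $\varepsilon$ is bounded above on this set.
Let $\varepsilon^*$ be its maximum.
A positive eigenvector of a principal submatrix, extended by zeros, shows that $\theta\le\varepsilon^*$.

Conversely, choose $J$ for $\varepsilon^*$ with minimal support $S$, and regard it as a vector in $\R^S$.
Let $Q$ be the principal submatrix of $\Gamma-\varepsilon^*\Id$ on $S$.
Then $QJ\ge0$. Suppose that $QJ\ne0$.
If $Q$ is invertible, then for small $t>0$ the positive vector $J+tQ^{-1}\one$ satisfies all the inequalities strictly, which contradicts the maximality of $\varepsilon^*$.
If $Q$ is singular, take $d\in\ker Q$ with a negative entry, and increase $t$ from $0$ until $J+td$ first has a zero coordinate.
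This vector is nonzero, since its image under $Q$ is $QJ$, and it contradicts the minimality of $S$.
So $QJ=0$, and $\varepsilon^*\le\theta$.

(b) The eigenvector for $\theta$ gives a nonzero $J\ge0$ with $(\Lambda J)_k>0$ on $\supp J$.
Take such a $J$ with minimal support $S$, and let $Q$ be the principal submatrix of $\Lambda$ on $S$.
The kernel argument in (a) shows that $Q$ is invertible.
Let $d=Q^{-1}\one$.
Every point of the segment from $J$ to $d$ has a strictly positive image under $Q$, and in particular is nonzero.
By minimality, the segment cannot meet the boundary of the positive orthant of $\R^S$.
So $d>0$, and we normalize it to obtain $\sigma^*$.

(c) The inequalities in (a) pass to the limit, which gives upper semicontinuity.
The strict inequalities at the start of (b) survive small changes of $\Gamma$, which gives lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}(a)]
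Let $R=\sum_kJ_k$ and $\sigma=J/R$.
By \eqref{eq:normal}, $\dot J_k=J_k(\Lambda J)_k+O(R^{5/2})$.
In the time $\tau$ given by $d\tau=R\,dt$, we get
\begin{equation}\label{eq:projective}
\frac{d\log R}{d\tau}=\sigma^{\top}\Lambda\sigma+O(\sqrt R),\qquad
\frac{d\sigma_k}{d\tau}=\sigma_k\bigl((\Lambda\sigma)_k-\sigma^{\top}\Lambda\sigma\bigr)+O(\sqrt R).
\end{equation}
Without its error term, the second equation defines a flow on the simplex.
We claim that there is a $T$ such that $\int_0^T\sigma^{\top}\Lambda\sigma\,d\tau\le-1$ along every orbit of this flow.

If not, a limit of empirical measures gives an invariant probability measure $\pi$ with $\int\sigma^{\top}\Lambda\sigma\,d\pi\ge0$.
By ergodic decomposition, we may take $\pi$ ergodic.
It is then carried by the relative interior of one face, say the face with support $S$, and $\bar\sigma=\int\sigma\,d\pi$ has support $S$.
For $k\in S$, Birkhoff's theorem shows that, along $\pi$-almost every orbit,
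\[
\frac1\tau\log\sigma_k(\tau)\longrightarrow(\Lambda\bar\sigma)_k-\int\sigma^{\top}\Lambda\sigma\,d\pi .
\]
By Poincar\'e recurrence, the limit is $0$.
So $(\Lambda\bar\sigma)_k\ge0$ for all $k\in S$.
Since $\varepsilon>\theta$, this contradicts Lemma~\ref{le:theta}(a), and the claim follows.

Now consider a solution of \eqref{eq:projective} with $R(0)$ small.
On $[0,T]$, the ratio $R/R(0)$ is bounded by a constant.
By Gronwall's inequality, $\sigma$ stays within $O(\sqrt{R(0)})$ of an orbit of the unperturbed flow.
Hence $R(T)\le e^{-1/2}R(0)$.
Iterating, we find $C,\beta>0$ such that
\[
R(\tau)\le Ce^{-\beta(\tau-\tau')}R(\tau')\qquad\text{for all }0\le\tau'\le\tau .
\]
This proves asymptotic stability.
It also gives $t=\int_0^\tau d\tau'/R(\tau')\le C/(\beta R(\tau))$.
In the other direction, $d(1/R)/dt$ is bounded.
So $R$ is of exact order $1/t$, and $|w|$ is of exact order $t^{-1/2}$.
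\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}(b)]
We use the retraction argument of \citet{Waz47}.
Take $\sigma^*$ and $\lambda$ from Lemma~\ref{le:theta}(b), and let $S=\supp\sigma^*$.
Put
\[
\rho=\sum_{k\in S}J_k,\qquad
\zeta_k=\frac{J_k}{\rho}-\sigma_k^*\quad(k\in S),\qquad
z_k=\frac{w_k}{\sqrt\rho}\quad(k\notin S).
\]
The vector $\zeta$ lies in the subspace of $\R^S$ where coordinates sum to zero.
Where $\rho>0$ and $(\zeta,z)$ is small, these variables and the arguments of $w_k$, $k\in S$, form a coordinate system.
In the time given by $d\tau=\rho\,dt$, equation \eqref{eq:normal} yields
\begin{align*}
\frac{d\log\rho}{d\tau}&=\lambda+O(|\zeta|+|z|^2+\sqrt\rho),\\
\frac{d\zeta}{d\tau}&=Q\zeta+O(|\zeta|^2+|z|^2+\sqrt\rho),\\
\frac{dz_k}{d\tau}&=\Bigl(g_k+\frac{\mathrm{i}\Omega_k(J)}{\rho}\Bigr)z_k+O(|\zeta|^2+|z|^2+\sqrt\rho).
\end{align*}
Here $Q$ is a constant linear map and $g_k=\frac12((\Lambda\sigma^*)_k-\lambda)$.

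Choose $\alpha\in(0,1/4]$ such that $\alpha\lambda$ differs from every $g_k$ and from the real part of every eigenvalue of $Q$.
Set $Z=\rho^{-\alpha}(\zeta,z)$.
On bounded sets of $Z$, this vector satisfies the linear equation with blocks $Q-\alpha\lambda\Id$ and $g_k-\alpha\lambda+\mathrm{i}\Omega_k/\rho$, up to an error $O(\rho^\alpha)$.
Split $Z=(Z^+,Z^-)$ according to the signs of the real parts.
Use adapted Euclidean norms on the unstable and stable subspaces of $Q-\alpha\lambda\Id$, and the modulus on each $z_k$.
The terms $\mathrm{i}\Omega_k/\rho$ do not affect these norms.
So, for some $\beta>0$, on the box $|Z^+|\le1$, $|Z^-|\le1$ we have
\[
\frac{d|Z^+|^2}{d\tau}\ge\beta|Z^+|^2-O(\rho^\alpha),\qquad
\frac{d|Z^-|^2}{d\tau}\le-\beta|Z^-|^2+O(\rho^\alpha).
\]
Hence there is a $\rho_0>0$ such that, in the box and for $\rho\le\rho_0$:
\begin{enumerate}[(i)]
\item $\log\rho$ increases at rate at least $\lambda/2$;
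\item solutions cross $|Z^-|=1$ strictly inwards;
\item solutions cross $|Z^+|=1$ strictly outwards.
\end{enumerate}

Fix any $\rho_1\in(0,\rho_0)$.
Consider the initial conditions with $\rho=\rho_1$, $Z^-=0$, $\arg w_k=0$ for $k\in S$, and $Z^+$ in the closed unit ball.
Suppose that none of these solutions reaches $\rho=\rho_0$ inside the box.
By (i) and (ii), each of them then leaves the box through $|Z^+|=1$ while $\rho<\rho_0$.
This is impossible if the component $Z^+$ is trivial.
Otherwise, by (iii), the exit time is continuous and vanishes on the unit sphere.
The value of $Z^+$ at the exit time then defines a retraction of the ball onto its boundary, which is also impossible.

So some solution starts with $|w|=O(\sqrt{\rho_1})$ and reaches $\rho=\rho_0$.
Since $\rho_1$ is arbitrary, the equilibrium is unstable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sign}]
By antisymmetry, $\sum_{k,r}W^l_{kr}=0$, that is,
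\begin{equation}\label{eq:columns}
\sum_k\Gamma_{kl}=-\Gamma_{ll}\qquad\text{for every }l .
\end{equation}
If some $\Gamma_{ll}$ is positive, then $\theta>0$.
Suppose that all $\Gamma_{ll}\le0$.
The symmetric two-player game with matrix $\Gamma$ has a symmetric equilibrium $\sigma$ \citep{Nas51}.
So there is a $\lambda$ with $(\Gamma\sigma)_k\le\lambda$ for all $k$, with equality on $\supp\sigma$.
By \eqref{eq:columns},
\[
m\lambda\ge\sum_k(\Gamma\sigma)_k=-\sum_l\Gamma_{ll}\sigma_l\ge0,
\]
and the last inequality is strict if all $\Gamma_{ll}<0$.
On $\supp\sigma$ we have $(\Gamma\sigma)_k=\lambda\ge\lambda\sigma_k$.
Hence $\theta\ge\lambda$ by Lemma~\ref{le:theta}(a).

If $n=2$, then \eqref{eq:columns} gives $\Gamma=0$.
If $n=3$, it gives
\[
\Gamma=\begin{pmatrix}\gamma_1&-2\gamma_2\\-2\gamma_1&\gamma_2\end{pmatrix}.
\]
A positive eigenvector with eigenvalue larger than $\max(\gamma_1,\gamma_2)$ requires both $\gamma_1<0$ and $\gamma_2<0$.
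In that case the off-diagonal entries are positive, and the larger eigenvalue of $\Gamma$ has a positive eigenvector by the Perron--Frobenius theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:generic}]
First consider the $n\times n$ games with an isolated interior equilibrium.
The two equilibrium payoffs and $(p,q,a,b,M,N)$ are smooth coordinates on this open set.
For fixed $p$, $q$ and $K$, the map $L\mapsto KL$ is a linear isomorphism.
A resonance forces a nonzero symmetric polynomial in the eigenvalues of $KL$ to vanish: multiply the expressions $\sum_k\pm\nu_k\omega_k$ over all signs and all orderings of the frequencies.
So the elliptic resonant games form a null set.
Replacing $(M,N)$ by $(sM,sN)$ divides $\theta$ by $s$, so the games with $\theta=1$ also form a null set.

In almost every bimatrix game, every equilibrium is isolated in the game restricted to its support, and every unused strategy is strictly inferior \citep{Har73}.
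By the previous paragraph, we may also assume that no restricted game lies in one of the two null sets.
The face spanned by the support is invariant under \eqref{eq:MS}, and the eigenvalues transversal to it are negative.
So pure equilibria are asymptotically stable.

If a mixed equilibrium is not elliptic or has $\theta>1$, it is unstable within its face, by Proposition~\ref{pr:coordinates} or Theorem~\ref{th:threshold}(b).
In the remaining case the face is a centre manifold, and the equilibrium is asymptotically stable on it by Theorem~\ref{th:threshold}(a).
When all other eigenvalues have negative real parts, asymptotic stability on a centre manifold implies asymptotic stability \citep[Chapter~1]{Car81}.
\end{proof}

\subsection*{Proofs of Section~\ref{se:NP}}

\begin{proof}[Proof of Proposition~\ref{pr:zero-sum}]
First let $c=1$, so that $e_k=\hat e_k$, $f_k=\hat f_k$ and $\omega_k=s_k$.
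The arrays $T_{klr}=\ip{e_ke_l}{e_r}_p$ and $T'_{klr}=\ip{f_kf_l}{f_r}_q$ are symmetric.
With $b_k=\ip{b}{e_k}_p$ and $a_k=\ip{a}{f_k}_q$, equation \eqref{eq:FG} gives
\[
2G^r_{kl}=T_{klr}-b_k\delta_{lr}-b_l\delta_{kr},\qquad
2F^r_{kl}=T'_{klr}-a_k\delta_{lr}-a_l\delta_{kr}.
\]
Hence $W^l_{kr}=0$ when $k,l,r$ are distinct.
Also $W^l_{kk}=0$ by antisymmetry.
For $k\ne l$ we have $\Delta_{kll}=s_k^2(s_k^2-4s_l^2)$, so
\[
W^l_{kl}=\frac{s_k}{s_k^2-4s_l^2}\Bigl(T_{llk}(T'_{llk}-a_k)-T'_{llk}(T_{llk}-b_k)\Bigr)=-\kappa_{kl},
\]
and $W^l_{lk}=\kappa_{kl}$. This proves the result for $c=1$.

For general $c$, put $h=\sqrt{2/(1+c)}$.
The modes are $e_k=h\hat e_k$ and $f_k=h\sqrt c\,\hat f_k$.
This multiplies $G$ by $h$ and $F$ by $h\sqrt c$.
The fraction in \eqref{eq:W} is homogeneous of degree $-1$ in the frequencies, so it is divided by $\sqrt c$.
Altogether, $W$ is multiplied by $h^2$.
\end{proof}

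We will use the following observation.
For a unit vector $e\in U$, the square $e^2$ lies in the span of $\one$ and $e$ if and only if $e$ takes only two values.
There are finitely many such unit vectors.

\begin{proof}[Proof of Theorem~\ref{th:failure}]
The map that sends singular values and two orthonormal bases to $K$ is a smooth surjection from a manifold of dimension $m^2$ onto the set of invertible operators.
So it maps null sets to null sets.
Resonant singular values lie in finitely many hyperplanes.
Since $m\ge2$, the two-valued vectors form a null set in the unit sphere of $U$.
Hence, for almost every $M$, the equilibrium is nonresonant and every $\hat e_l$ takes at least three values.

For such an $M$ and each $l$, there is a $k\ne l$ with $\ip{\hat e_l^{\,2}}{\hat e_k}_p\ne0$.
By Proposition~\ref{pr:zero-sum}, $\Gamma_{ll}$ is then a nonzero linear function of $(a,b)$.
Outside $m$ hyperplanes, all the $\Gamma_{ll}$ are nonzero, and $\theta>0$ by Proposition~\ref{pr:sign}.
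Theorem~\ref{th:threshold}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
(a) The function
\[
H=\sum_ip_i\log\frac{p_i}{x_i}+\frac1c\sum_jq_j\log\frac{q_j}{y_j}
\]
has a strict minimum at $(p,q)$.
With $\chi=\varepsilon\ip{\xi}{K\eta}_p$, its derivative along \eqref{eq:MS} near the equilibrium is
\[
\dot H=\frac{\chi}{1+\chi}-\frac{\chi}{1-c\chi}=-\frac{(1+c)\chi^2}{(1+\chi)(1-c\chi)}\le0 .
\]
This gives Lyapunov stability.
In the nonresonant case, $\Gamma=0$ by Proposition~\ref{pr:zero-sum}, so $\theta=0$ and Theorem~\ref{th:threshold}(a) applies.

(b) We first find orthonormal pairs $(\hat e_1,\hat e_2)$ in $U$ and $(\hat f_1,\hat f_2)$ in $V$ such that
\begin{equation}\label{eq:nonzero}
\ip{a}{\hat f_2}_q\ip{\hat e_1^{\,2}}{\hat e_2}_p\ne\ip{b}{\hat e_2}_p\ip{\hat f_1^{\,2}}{\hat f_2}_q .
\end{equation}
By symmetry, we may assume that $a\neq0$.
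Fix $\hat f_2=a/\|a\|_q$ and any unit vector $\hat f_1$ orthogonal to it, and put $b'=b\,\ip{\hat f_1^{\,2}}{\hat f_2}_q/\|a\|_q$.
If \eqref{eq:nonzero} fails for all pairs $(\hat e_1,\hat e_2)$, then $e^2-b'$ lies in the span of $\one$ and $e$ for every unit vector $e\in U$.
Take $e$ proportional to the centred indicator of a strategy $i$.
It follows that $b'$ is constant on the strategies other than $i$.
This holds for every $i$ and $n\ge3$, so $b'$ is constant.
Then every unit vector of $U$ takes only two values, which is false.

Complete the two pairs to orthonormal bases.
Take nonresonant singular values with $s_1=1$, with $s_2$ close to $2$, and with $s_k\in[5/2,3]$ for $k\ge3$.
By \eqref{eq:nonzero}, $\kappa_{21}\to+\infty$ as $s_2$ tends to $2$ from the appropriate side, while the other $\kappa_{k1}$ stay bounded.
So $\theta\ge\Gamma_{11}$ eventually exceeds $\varepsilon$, and Theorem~\ref{th:threshold}(b) applies.
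\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
Take $a=b=0$, a nonresonant $M=N$, and an $\varepsilon>0$ for which payoffs are positive.
For this game, $\theta=0<\varepsilon$.
Write the nearby games in the form \eqref{eq:family} with the same $\varepsilon$.
The eigenvalues of $KL$ are simple, so they stay real and positive, and the frequencies and modes can be chosen continuously.
Nonresonance consists of finitely many open conditions.
By Lemma~\ref{le:theta}(c), the inequality $\theta<\varepsilon$ persists.
So Theorem~\ref{th:threshold}(a) applies on a neighborhood of the game.
Finally, $N$ ranges over a space of dimension $m^2\ge4$, so the condition $N\in\R_+M$ defines a null set.

The same continuity argument applies to the strict inequalities between $\varepsilon$ and $\theta$ in Example~\ref{ex:intro}, which proves the statement after the theorem.
\end{proof}

\section{List of symbols}

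\noindent
\begin{tabular}{p{.17\textwidth}p{.76\textwidth}}
$a,b$ & backgrounds, defined in \eqref{eq:family}\\
$c$ & ratio in $N=cM$ at a Nash--Pareto pair\\
$e_k,f_k$ & modes, defined in \eqref{eq:modes}\\
$\hat e_k,\hat f_k,s_k$ & singular vectors and singular values of $K$\\
$F^r_{kl},G^r_{kl}$ & quadratic coefficients, defined in \eqref{eq:FG}\\
$K,L$ & operators induced by $M$ and $N$\\
$M,N$ & strategic parts of the payoffs, defined in \eqref{eq:family}\\
$n,m$ & number of strategies, and $m=n-1$\\
$(p,q)$ & interior equilibrium\\
$U,V$ & vectors with mean zero under $p$ and under $q$\\
$W^l_{kr}$ & antisymmetric array, defined in \eqref{eq:W}\\
$\Gamma,\theta$ & transfer matrix and threshold, see Definition~\ref{de:threshold}\\
$\varepsilon$ & intensity of the strategic part\\
$\Lambda$ & $\Gamma-\varepsilon\Id$\\
$\omega_k$ & frequencies, see Definition~\ref{de:classes}\\
\end{tabular}

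\end{document}
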